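\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Sharp Oscillatory Integral Estimates for Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_\lambda$ be an oscillatory integral operator of H\"ormander type on $\R^n$. We prove
\[
\|T_\lambda f\|_{L^q(\R^n;S^q)}\lesssim_\eps\lambda^{-n/q+\eps}\|f\|_{L^q(\R^{n-1};S^q)}
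\]
for $q\ge 2(n+1)/(n-1)$ when $n$ is odd and for $q\ge2(n+2)/n$ when $n$ is even. These exponents are optimal for every signature of the phase. In particular, the better scalar estimates for positive-definite phases are not completely bounded. The main tool is an operator-valued broad--narrow decomposition, built from strong subadditivity of entropy and a Markov chain of Petz recovery maps. Applications include Schatten-valued Fourier extension and Bochner--Riesz summability of sharp order on quantum tori. In even dimensions both go beyond the Stein--Tomas exponent.
\end{abstract}

\section{Introduction}

\subsection{H\"ormander's problem and the scalar exponents}
Let $n\ge2$ and $d=n-1$. For $a\in C_c^\infty(\R^n\times\R^d)$, a real phase $\phi$ that is smooth near the support of $a$, and $\lambda\ge1$, put
\[
T_\lambda f(x)=\int_{\R^d}e^{i\lambda\phi(x,\xi)}a(x,\xi)f(\xi)\,d\xi .
\]
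The operator is of \emph{H\"ormander type} if the following hold on the support of $a$.
\begin{enumerate}[label=(H\arabic*)]
\item The matrix $\partial_x\partial_\xi\phi$ has rank $d$.
\item If $G(x,\xi_0)\in\R^n$ spans its kernel at $(x,\xi_0)$, then $\partial_\xi^2\langle\partial_x\phi(x,\xi),G(x,\xi_0)\rangle$ is invertible at $\xi=\xi_0$.
\end{enumerate}
The \emph{signature} of $\phi$ is that of the matrix in (H2). This class contains the local pieces of the Fourier extension and Bochner--Riesz operators.

H\"ormander \cite{Hor} asked for which $q$ the $L^q$ norm of $T_\lambda$ decays like $\lambda^{-n/q}$, and he settled the case $n=2$. Stein \cite{Stein} proved this decay for $q\ge2(n+1)/(n-1)$, and Bourgain \cite{Bou} showed that Stein's exponent is optimal in odd dimensions. Bourgain and Guth \cite{BG} found the optimal even-dimensional exponent $2(n+2)/n$.

Positive-definite phases do better. After work of Lee \cite{Lee}, Guth, Hickman and Iliopoulou \cite{GHI} proved that their sharp range, up to a factor $\lambda^\eps$, is
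\begin{equation}\label{eq:GHI}
q\ge2\,\frac{3n+1}{3n-3}\quad(n\text{ odd}),\qquad q\ge2\,\frac{3n+2}{3n-2}\quad(n\text{ even}).
\end{equation}
The intermediate signatures are treated in \cite{HI}.

\subsection{Why matrix coefficients need a separate theorem}
Let $S^q$ be the Schatten class. The norm of $T_\lambda$ on $L^q(S^q)$ is its completely bounded norm on $L^q$ \cite{Pisier}, and bounds of this kind transfer to quantum tori \cite{CXY}.

R.~Shahmurov and V.~Shahmurov \cite{SS} proved an $S^4$-valued Stein--Tomas theorem in $\R^3$ and raised the problems of variable phases and higher dimensions. Their proof expands a fourth power, and Lai's planar Bochner--Riesz theorem \cite{Lai} also rests on the exponent $4$. For $n\ge4$ the critical exponents lie strictly between $2$ and $4$.

The method of \cite{BG} works at such exponents. It asks at each point whether the large frequency pieces have directions near a common plane. For matrices the answer depends on the vector to which the pieces are applied, and their spectral projections do not commute.

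\subsection{Main results}
Set
\[
q_n=\begin{cases}\dfrac{2(n+1)}{n-1},&n\text{ odd},\\[2mm] \dfrac{2(n+2)}{n},&n\text{ even},\end{cases}
\qquad
\beta_n(q)=\min\Big\{\frac nq,\ \frac{n-1}q+\Big\lfloor\frac n2\Big\rfloor\Big(\frac12-\frac1q\Big)\Big\}.
\]
Thus $\beta_n(q)=n/q$ exactly when $q\ge q_n$. We begin with the upper bound.

\begin{theorem}\label{thm:main}
Let $T_\lambda$ be of H\"ormander type. For $2\le q<\infty$ and $\eps>0$,
\[
\boxed{\ \|T_\lambda f\|_{L^q(\R^n;S^q)}\le C\lambda^{-\beta_n(q)+\eps}\|f\|_{L^q(\R^d;S^q)} .\ }
\]
The constant does not depend on the size of the matrices. It is uniform over amplitudes that have a fixed compact support and are bounded in $C^\infty$.
\end{theorem}

The second theorem shows that no assumption on the signature improves the exponent.

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ and every signature there is an operator of H\"ormander type with that signature such that, for $2\le q<\infty$ and large $\lambda$,
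\[
\boxed{\ \|T_\lambda\|_{L^q(S^q)\to L^q(S^q)}\gtrsim\lambda^{-\beta_n(q)} .\ }
\]
\end{theorem}

Let $n\ge3$, and let $q<q_n$ satisfy \eqref{eq:GHI}. For the positive-definite example, the completely bounded norm on $L^q$ then exceeds the ordinary norm by a power of $\lambda$.

Theorem~\ref{thm:main} has two translation-invariant consequences.

\begin{corollary}\label{cor:ext}
Let $\Sigma\subset\R^n$ be a compact smooth hypersurface with nonvanishing Gaussian curvature, and let $E_\Sigma g(x)=\int_\Sigma e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega)$. For $q_n\le q<\infty$ and $R\ge1$,
\[
\|E_\Sigma g\|_{L^q(B(0,R);S^q)}\lesssim_\eps R^\eps\|g\|_{L^q(\Sigma;S^q)}.
\]
\end{corollary}

\begin{corollary}\label{cor:BR}
Let $1<p<\infty$ with $\max\{p,p'\}\ge q_n$, and let $\delta>n|\frac1p-\frac12|-\frac12$. Then $(1-|\xi|^2)_+^\delta$ is a completely bounded Fourier multiplier on $L^p(\R^n)$. On every $n$-dimensional quantum torus, the Bochner--Riesz means of order $\delta$ converge in $L^p$.
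\end{corollary}

The condition on $\delta$ is already necessary for scalar functions on $\R^n$.

\subsection{At a glance}
The table lists the smallest $q$ at which the decay $\lambda^{-n/q+\eps}$ holds throughout a class of phases.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&$n=3$&$n=4$&$n=5$&$n=6$\\
\midrule
Scalar, $L^2$ data (Stein--Tomas exponent)&$4$&$10/3$&$3$&$14/5$\\
Scalar, all phases&$4$&$3$&$3$&$8/3$\\
Scalar, positive-definite phases&$10/3$&$14/5$&$8/3$&$5/2$\\
$S^q$-valued, any prescribed signature&$4$&$3$&$3$&$8/3$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The coefficient geometry behind the proof}
We replace the choice of a plane at each point by a family of positive matrices, indexed by planes, whose sum is the identity. To construct it we pass to a long range of scales on which position carries almost no further information about direction. On that range the direction can be measured repeatedly with little disturbance. An entropy form of the Loomis--Whitney inequality then forces the observed directions to lie near a plane.

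Rows and columns produce two such families, and the narrow estimate needs both. It uses only $L^2$ orthogonality, so the signature plays no role.

\subsection{Relation to earlier work}
Chen, Xu and Yin \cite{CXY} proved Bochner--Riesz convergence on quantum tori for $\delta>(n-1)|\frac1p-\frac12|$. Lai \cite{Lai} obtained the sharp result for $n=2$. For $n=3$, Corollary~\ref{cor:ext} follows from \cite{SS}, where the loss $R^\eps$ is absent and the data may be $\gamma$-radonifying. We are not aware of a published Schatten-valued estimate with the sharp decay below the Stein--Tomas exponent for $n\ge3$.

The scalar Euclidean local smoothing, Bochner--Riesz and restriction conjectures were recently proved by OpenAI; see the exposition \cite{Wang}. Lai and Liu \cite{LL} extended the planar case to operator-valued waves.

The outline of our induction comes from \cite{BG}. Applying Loomis--Whitney one scale at a time comes from Guth's proof \cite{Guth} of the multilinear Kakeya inequality of \cite{BCT}. Lemma~\ref{lem:petz} is Petz's resolvent argument \cite{Petz}, made quantitative as in Carlen--Vershynina \cite{CV}. The structure theorem for exact quantum Markov chains \cite{HJPW} motivated Section~\ref{sec:planes}, although we do not use it. The example for Theorem~\ref{thm:sharp} is a matrix version of the compression examples of Bourgain \cite{Bou} and Wisewell \cite{Wis}.

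\section{Schatten classes and conditional entropy}

Throughout we use the exponents
\begin{equation}\label{eq:exponents}
m=\lfloor n/2\rfloor+1,\qquad k=m-2,\qquad s=\frac m{m-1}.
\end{equation}
Then $1<s\le2$, $q_n=2s$ and $(d-k)(s-1)\ge1$. By approximation it suffices to work with square matrices of a fixed finite size, on which no constant will depend.

We write $|A|^2=A^*A$, and $\|A\|_p$ is the Schatten norm. Jensen's trace inequality states that
\begin{equation}\label{eq:jensen}
\Tr\big[(c^*\mu c)^p\big]\le\Tr(c^*\mu^pc)\qquad(\mu\ge0,\ \|c\|_\infty\le1,\ p\ge1).
\end{equation}
The logarithm and the powers $t^\alpha$, $0\le\alpha\le1$, are operator monotone.

\subsection{Entropy}
We regard a finite family $\omega=(\omega(y))$ of positive semidefinite matrices as a block-diagonal matrix. It is a \emph{state} if $\Tr\omega=1$. Put
\[
\Ent(\omega)=-\Tr\omega\log\omega,\qquad D(\omega\|\beta)=\Tr\omega(\log\omega-\log\beta).
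\]
If $Y$ is a function of the index, the \emph{marginal} $\omega^Y$ is obtained by summing over the fibers of $Y$. For a state $\omega$ we write
\[
H_\omega(Y|Y')=\Ent(\omega^{(Y,Y')})-\Ent(\omega^{Y'}).
\]
This is the entropy of $Y$ conditioned on $Y'$ \emph{and on the matrix system}. The chain rule holds by definition. We use the following standard facts; see \cite{Wilde}.
\begin{enumerate}[label=(E\arabic*)]
\item If $Y$ takes at most $N$ values on each fiber of $Y'$, then $0\le H_\omega(Y|Y')\le\log N$. Strong subadditivity \cite{LR} gives $H_\omega(Y|Y',Y'')\le H_\omega(Y|Y')$.
\item $D(\omega\|\beta)\ge D(\omega^Y\|\beta^Y)\ge\Tr\omega\cdot\log(\Tr\omega/\Tr\beta)\ge-\Tr\beta$.
\item (Data processing.) Let $R_i$ be matrices depending only on $Y'$, with $\sum_iR_i^*R_i=1$. Write $R_i\omega R_i^*=p_i\omega_i$ with states $\omega_i$. Then $H_\omega(Y|Y')\le\sum_ip_iH_{\omega_i}(Y|Y')$.
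\item (Alicki--Fannes \cite{AF}.) With $N$ as in (E1) and an absolute constant $C$,
\[
|H_\omega(Y|Y')-H_{\omega'}(Y|Y')|\le C\|\omega-\omega'\|_1^{1/2}\log(2N).
\]
\end{enumerate}

\subsection{A recovery lemma}
If passing to a marginal barely changes the overlap of two families, then one family can be recovered from the other by a matrix that depends only on the marginal variable.

\begin{lemma}\label{lem:petz}
Let $0<\alpha\le\beta$ be invertible families with marginals $\alpha_0=\alpha^Y$ and $\beta_0=\beta^Y$. Put
\[
R=\alpha_0^{1/2}\beta_0^{-1/2},\qquad \delta=\Tr\alpha_0^{1/2}\beta_0^{1/2}-\Tr\alpha^{1/2}\beta^{1/2}.
\]
Then $\delta\ge0$, and for every $T>0$,
\[
\|\alpha-R\beta R^*\|_1\le2T^{1/4}(\delta\Tr\alpha)^{1/2}+4T^{-1/2}\Tr\alpha .
\]
\end{lemma}

\begin{proof}
We work in the two Hilbert--Schmidt spaces of block-diagonal matrices. The map $\mathsf V(c\beta_0^{1/2})=c\beta^{1/2}$, where $c$ depends only on $Y$, is an isometry. The positive operators $\Delta h=\alpha h\beta^{-1}$ and $\Delta_0h=\alpha_0h\beta_0^{-1}$ satisfy $\mathsf V^*\Delta\mathsf V=\Delta_0$. With $\zeta=\beta_0^{1/2}$, set
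\[
w_t=(t+\Delta)^{-1}\mathsf V\zeta-\mathsf V(t+\Delta_0)^{-1}\zeta .
\]
Expanding gives $\langle\mathsf V\zeta,w_t\rangle=\langle w_t,(t+\Delta)w_t\rangle\ge t\|w_t\|_2^2$. The formula $\sqrt u=\frac1\pi\int_0^\infty t^{1/2}(\frac1t-\frac1{t+u})\,dt$ yields
\[
R\beta^{1/2}-\alpha^{1/2}=\mathsf V\Delta_0^{1/2}\zeta-\Delta^{1/2}\mathsf V\zeta=\frac1\pi\int_0^\infty t^{1/2}w_t\,dt .
\]
Pairing with $\mathsf V\zeta$ shows that $\pi\delta\ge\int_0^\infty t^{3/2}\|w_t\|_2^2\,dt$.

Next, $\|\Delta\mathsf V\zeta\|_2^2=\Tr\alpha\beta^{-1}\alpha\le\Tr\alpha$, and the same bound holds for $\Delta_0\zeta$. Hence $\|w_t\|_2\le2t^{-2}(\Tr\alpha)^{1/2}$. Use this for $t>T$, and Cauchy--Schwarz for $t<T$, to get
\[
\|R\beta^{1/2}-\alpha^{1/2}\|_2\le T^{1/4}\delta^{1/2}+2T^{-1/2}(\Tr\alpha)^{1/2}.
\]
Both $R\beta^{1/2}$ and $\alpha^{1/2}$ have squared norm $\Tr\alpha$, and the lemma follows.
\end{proof}

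\section{An operator-valued field of planes}\label{sec:planes}

Let $L\ge2$ and $J\ge1$ be integers. Let $\cQ_J$ be a finite set of cubes from the grid of side $L^J$ in $\R^n$, and let $\cQ_j$ consist of their grid subcubes of side $L^j$. If $B'\in\cQ_j$ has parent $B\in\cQ_{j+1}$, define
\[
b(B')=(b',b_n)=L^{-j}\big(\text{center}(B')-\text{center}(B)\big),\qquad
\pi_v(B')=\lfloor b'-b_nv\rfloor\in\Z^d
\]
for $v\in\R^d$. The fibers of $\pi_v$ are tubes in $B$ with direction $(v,1)$.

Fix $C_0,K\ge2$. Matrices $\mu(B)\ge0$, $B\in\bigcup_j\cQ_j$, \emph{propagate with velocity $v$} if there are matrices $\nu(B,\ell)\ge0$ such that, for each $B$ and each child $B'$,
\begin{equation}\label{eq:prop}
\mu(B')\le\nu(B,\pi_v(B')),\qquad\sum_\ell\nu(B,\ell)\le C_0\,\mu(B).
\end{equation}
Given velocities $(v_\theta)_{\theta\in\Theta}$, a set $\Pi\subset\Theta$ is \emph{narrow} if its velocities lie within $1/K$ of an affine $k$-plane. The empty set is narrow.

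The following theorem replaces the scalar broad--narrow dichotomy.

\begin{theorem}\label{thm:planes}
For $0<\eps<1$ there is $L_0=L_0(n,C_0,K,\eps)$ with the following property. For $L\ge L_0$, a finite set $\Theta$ and $\eta>0$, there is $J$, depending only on these parameters, such that the statement below holds.

Suppose that $|v_\theta|\le C_0$, that $\mu_\theta$ propagates with velocity $v_\theta$, and that
\begin{equation}\label{eq:decay}
\sum_{B\in\cQ_j}\Tr\mu_\theta(B)^s\le L^{-\eps j}\qquad(0\le j\le J,\ \theta\in\Theta).
\end{equation}
Then there are matrices $e_\Pi(B)\ge0$, indexed by narrow sets $\Pi$ and cubes $B\in\cQ_0$, such that $\sum_\Pi e_\Pi(B)=1$ and
\begin{equation}\label{eq:planes}
\sum_{\theta}\sum_{\Pi\not\ni\theta}\sum_{B\in\cQ_0}\Tr\big(e_\Pi(B)\mu_\theta(B)^s\big)\le\eta .
\end{equation}
\end{theorem}

We may assume that all $\mu_\theta(B)$ are invertible. Indeed, replace $\mu_\theta(B)$ by $\frac12(\mu_\theta(B)+cL^{nj})$ for $B\in\cQ_j$, with $c>0$ small, and replace $\eta$ by $\eta/4$.

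Write $\mu_{\theta,j}=(\mu_\theta(B))_{B\in\cQ_j}$. Let $\sigma_{\theta,j}$ be the marginal of $\mu_{\theta,0}^s$ on $\cQ_j$, and put $\sigma_j=\sum_\theta\sigma_{\theta,j}$.

\subsection{Entropy along tubes}
Fix levels $1\le j_0<j_1\le J$. For a state $\omega$ indexed by $\cQ_{j_0}$, let $Y_j$ be the ancestor in $\cQ_j$, and put $\omega_j=\omega^{Y_j}$. With $\ell_0=(j_1-j_0)\log L$, define
\[
h(\omega)=\frac1{\ell_0}\sum_{j=j_0}^{j_1-1}H_\omega(Y_j|Y_{j+1}),\qquad
g_\theta(\omega)=\frac1{\ell_0}\sum_{j=j_0}^{j_1-1}H_\omega(Y_j|Y_{j+1},\pi_{v_\theta}Y_j),
\]
and $\kappa_\theta=mg_\theta-h$. By (E1), $h$ and $g_\theta$ take values in $[0,n]$. By (E4), they have a modulus of continuity that depends only on $n$.

The first lemma is the Loomis--Whitney inequality: a state cannot have excess entropy along $m$ transverse directions.

\begin{lemma}\label{lem:LW}
If $L\ge L_0$, then $\{\theta:\kappa_\theta(\omega)\ge\eps/6\}$ is narrow for every state $\omega$.
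\end{lemma}

\begin{proof}
A set that is not narrow contains $\theta_1,\dots,\theta_m$ such that each $v_{\theta_i}$ lies farther than $1/K$ from the affine span of its predecessors. The vectors $w_i=(v_{\theta_i},1)$ then satisfy $|w_1\wedge\dots\wedge w_m|\ge K^{1-m}$. Complete them to a basis by orthonormal vectors perpendicular to their span.

Fix $j$. Let $c=(c_1,\dots,c_n)$ be the integer parts of the coordinates of $b(Y_j)$ in this basis, and let $c^{(i)}$ omit $c_i$. Given $Y_{j+1}$, the value of $c$ leaves boundedly many choices for $Y_j$. Likewise, the value of $\pi_{v_{\theta_i}}Y_j$ leaves boundedly many choices for $c^{(i)}$. These bounds depend only on $n,C_0,K$. Conditioning every entropy on $Y_{j+1}$, we get from (E1)
\[
H(Y_j|\pi_{v_{\theta_i}}Y_j)=H(Y_j)-H(\pi_{v_{\theta_i}}Y_j)\le H(c)-H(c^{(i)})+C_K\le H(c_i|c_1,\dots,c_{i-1})+C_K .
\]
The sum over $i\le m$ is at most $H(Y_j)+mC_K$. Summing in $j$ gives $\sum_i\kappa_{\theta_i}(\omega)\le m^2C_K/\log L$, which is less than $\eps/6$ for large $L$.
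\end{proof}

The second lemma shows that \eqref{eq:decay} forces such an excess on every substantial part of $\sigma_{\theta,j_0}$.

\begin{lemma}\label{lem:heavy}
Let $L\ge L_0$ and $\delta_1>0$. There is an integer $P=P(n,\eps,\delta_1)\ge2$ such that, if $j_1=Pj_0$, then $\kappa_\theta(\omega)\ge\eps/2$ for every state $\omega$ with $\delta_1\omega\le\sigma_{\theta,j_0}$.
\end{lemma}

\begin{proof}
We omit the index $\theta$ from $\mu$, $\nu$, $v$ and $\sigma$, and we assume $\log L\ge8\eps^{-1}\log C_0$. Let $\omega_j'$ be the marginal of $\omega$ under $(Y_{j+1},\pi_vY_j)$. By \eqref{eq:prop}, monotonicity of the logarithm and (E2),
\[
D(\omega_j\|\mu_j)+H_\omega(Y_j|Y_{j+1},\pi_vY_j)\ge D(\omega_j'\|\nu)\ge D(\omega_{j+1}\|\mu_{j+1})-\log C_0 .
\]
Sum over $j$ and use $sD(\omega_j\|\mu_j)=D(\omega_j\|\mu_j^s)-(s-1)\Ent(\omega_j)$. This gives
\begin{equation}\label{eq:telescope}
\frac{\ell_0\kappa_\theta(\omega)}{m-1}=\ell_0\big(sg_\theta-(s-1)h\big)(\omega)\ge D(\omega_{j_1}\|\mu_{j_1}^s)-D(\omega\|\mu_{j_0}^s)-\frac\eps4j_1\log L .
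\end{equation}
The first term on the right is at least $\eps j_1\log L$, by (E2) and \eqref{eq:decay}.

To bound the second term, note that $\mu(B')\le C_0^{j_0}\mu(B)$ when $B'\in\cQ_0$ lies in $B\in\cQ_{j_0}$. Since $\sigma_0=\mu_0^s$ has trace at most one,
\[
D(\sigma_{j_0}\|\mu_{j_0}^s)\le\Ent(\sigma_0)-\Ent(\sigma_{j_0})+sj_0\log C_0\le(n+1)j_0\log L .
\]
Monotonicity of the logarithm also gives
\[
D(\delta_1\omega\|\mu_{j_0}^s)+D(\sigma_{j_0}-\delta_1\omega\|\mu_{j_0}^s)\le D(\sigma_{j_0}\|\mu_{j_0}^s),
\]
and the second summand is at least $-1$ by (E2). Hence $D(\omega\|\mu_{j_0}^s)\le C_n\delta_1^{-1}j_0\log L$. For large $P$ this is at most $\frac\eps4j_1\log L$, and \eqref{eq:telescope} proves the lemma.
\end{proof}

\subsection{Repeated measurement of the direction}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Put $\mathfrak m=\Tr\sigma_0\le|\Theta|$. If $\mathfrak m\le\eta$, take $e_\emptyset=1$. Otherwise let $\eta'=\eta/(3|\Theta|)$.

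We choose parameters in the following order, each depending only on the earlier ones and on $n,\eps,|\Theta|,\eta$: an integer $N_0\ge|\Theta|/\eta'$, a large multiple $N$ of $N_0$, a small $\delta_1$, the integer $P$ of Lemma~\ref{lem:heavy}, a small $\delta_2$, and a large integer $I$. We put $J=P^I$.

\smallskip\noindent\emph{Step 1: a range of scales.}
By Lemma~\ref{lem:petz}, the quantity $\sum_\theta\Tr\sigma_{\theta,j}^{1/2}\sigma_j^{1/2}$ is nondecreasing in $j$, and it lies in $[0,|\Theta|^2]$. So for some $0\le i<I$ it increases by at most $|\Theta|^2/I$ between $j_0=P^i$ and $j_1=P^{i+1}$. Set
\[
R_\theta=\sigma_{\theta,j_1}^{1/2}\sigma_{j_1}^{-1/2}.
\]
These matrices depend only on $Y_{j_1}$. If $I$ is large, Lemma~\ref{lem:petz} gives the last of the relations
\begin{equation}\label{eq:R}
\sum_\theta R_\theta^*R_\theta=1,\qquad R_\theta\sigma_{j_1}R_\theta^*=\sigma_{\theta,j_1},\qquad
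\sum_\theta\|R_\theta\sigma_{j_0}R_\theta^*-\sigma_{\theta,j_0}\|_1\le\delta_2 .
\end{equation}

For a word $w=(\theta_1,\dots,\theta_i)$, put $R_w=R_{\theta_i}\cdots R_{\theta_1}$ and $\omega_w=R_w\sigma_{j_0}R_w^*$. The numbers $\Tr\omega_w/\mathfrak m$ define the law of a random sequence $\theta_1,\theta_2,\dots$ in $\Theta$. They can be computed from $\sigma_{j_1}$, so the second relation in \eqref{eq:R} makes the sequence exactly stationary. Let $\Omega_i=\omega_w/\Tr\omega_w$, where $w$ consists of the first $i$ letters.

\smallskip\noindent\emph{Step 2: the last letter has excess entropy.}
Let $w$ have length $i\le N$ and last letter $\theta$, and suppose $\Tr\omega_w\ge2\delta_1$. Let $\sigma'$ be the sum of $\omega_{w'}$ over all words of length $i$ ending in $\theta$. The map $\omega\mapsto\sum_\theta R_\theta\omega R_\theta^*$ contracts the trace norm. Therefore \eqref{eq:R} gives $\|\sigma'-\sigma_{\theta,j_0}\|_1\le N\delta_2$.

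Write $\omega_w=\sigma'^{1/2}c\,\sigma'^{1/2}$ with $0\le c\le1$, and put
\[
\widetilde\omega=\sigma_{\theta,j_0}^{1/2}c\,\sigma_{\theta,j_0}^{1/2}\le\sigma_{\theta,j_0}.
\]
The Powers--St\o rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ gives $\|\omega_w-\widetilde\omega\|_1\le2(|\Theta|N\delta_2)^{1/2}$. For small $\delta_2$, Lemma~\ref{lem:heavy} applies to $\widetilde\omega/\Tr\widetilde\omega$. By continuity, $\kappa_\theta(\omega_w/\Tr\omega_w)\ge\eps/3$.

There are at most $N|\Theta|^N$ nonempty words of length at most $N$, and $\mathfrak m>\eta$. So for small $\delta_1$, with probability at least $1-\eta'$,
\begin{equation}\label{eq:last}
\kappa_{\theta_i}(\Omega_i)\ge\eps/3\qquad(1\le i\le N).
\end{equation}

\smallskip\noindent\emph{Step 3: the observed letters form a narrow set.}
Let $F$ be $h$ or one of the $g_\theta$. By (E3), $F_i=F(\Omega_i)$ is a submartingale with values in $[0,n]$. Thus
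\[
\sum_i\E(F_{i+1}-F_i)^2\le\sum_i\E(F_{i+1}^2-F_i^2)\le n^2 .
\]
Hence some block $[i_0,i_0+N_0]\subset[0,N]$ contributes at most $(|\Theta|+1)n^2N_0/N$ to the total of these sums. Take $N$ large. By Chebyshev's inequality, with probability at least $1-\eta'$ every $\kappa_\theta(\Omega_i)$ varies by at most $\eps/6$ on this block.

If \eqref{eq:last} also holds, each letter $\theta$ among $\theta_{i_0+1},\dots,\theta_{i_0+N_0}$ has $\kappa_\theta(\Omega_{i_0})\ge\eps/6$. By Lemma~\ref{lem:LW} these letters form a narrow set. By stationarity, any $N_0$ consecutive letters form a narrow set with probability at least $1-2\eta'$.

\smallskip\noindent\emph{Step 4: the planes.}
For $w\in\Theta^{N_0}$, let $\Pi(w)$ be its set of letters if that set is narrow, and $\emptyset$ otherwise. Define
\[
e_\Pi=\sum_{w:\,\Pi(w)=\Pi}R_w^*R_w ,
\]
evaluated at the ancestor in $\cQ_{j_1}$. These matrices sum to $1$. By \eqref{eq:R}, the left side of \eqref{eq:planes} equals
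\[
\mathfrak m\,\mathbb P\big(\theta_1\notin\Pi(\theta_2,\dots,\theta_{N_0+1})\big).
\]
The indices $i\le N_0$ with $\theta_i\notin\{\theta_{i+1},\dots,\theta_{i+N_0}\}$ carry distinct letters. By stationarity, the index $1$ has this property with probability at most $|\Theta|/N_0\le\eta'$. Together with Step 3, this bounds the last display by $3\eta'\mathfrak m\le\eta$.
\end{proof}

\section{Local densities of an oscillatory integral}\label{sec:dens}

In this section and the next, $q=q_n=2s$. We work near one point of the support of $a$, which we move to the origin.

By (H1) we can write $x=(x',t)$ so that $\partial_{x'}\partial_\xi\phi$ is invertible. Let $(v(x,\xi),1)$ span the kernel of $\partial_x\partial_\xi\phi$. Differentiating this relation in $\xi$ shows that (H2) is equivalent to the invertibility of $\partial_\xi v$. Choose $0<c<1/2$ so small that the maps
\[
x\mapsto(\partial_\xi\phi(x,\xi),t),\qquad\xi\mapsto\partial_{x'}\phi(x,\xi),\qquad\xi\mapsto v(x,\xi)
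\]
are uniformly bi-Lipschitz for $|x|\le4c$ and $\xi\in[-4c,4c]^d$.

Let $W(z)=(1+|z|^2)^{-d}$ and $\widehat g(z)=\int e^{-iz\cdot\xi}g(\xi)\,d\xi$. For matrix-valued functions define
\[
Uf(x)=\int e^{i\lambda\phi(x,\xi)}f(\xi)\,d\xi,\qquad
N_r(g)=\int W(z/r)|\widehat g(z)|^2dz,\qquad
\mu_r[f](x)=N_r\big(e^{i\lambda\phi(x,\cdot)}f\big).
\]
The positive matrix $\mu_r[f](x)$ increases with $r$. It measures the flux of $Uf$ through a disc of radius $r/\lambda$ at $x$. The next lemma collects its elementary properties, all of which are matrix inequalities.

\begin{lemma}\label{lem:N}
Let $Q$ be a cube of side $\rho\ge1/r$, and let $g$ be supported in $Q$.
\begin{enumerate}[label=(\roman*)]
\item If $\psi$ is real and $|\partial^\alpha\psi|\le Ar^{|\alpha|}$ on $2Q$ for $1\le|\alpha|\le d$, then $N_r(e^{i\psi}g)\le C_AN_r(g)$.
\item $|\int g|^2\le C\rho^dN_r(g)$.
\item If the $g_\tau$ are supported in distinct cubes of a grid of side at least $1/r$, then $N_r(\sum g_\tau)\le C\sum N_r(g_\tau)$.
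\end{enumerate}
\end{lemma}

\begin{proof}
Applying the matrices to a vector and taking coordinates reduces each claim to scalar functions. For these, $N_r^{1/2}$ is comparable to the norm dual to $(\sum_{|\alpha|\le d}r^{-2|\alpha|}\|\partial^\alpha h\|_2^2)^{1/2}$. Let $\chi_Q$ be a standard bump function that equals $1$ on $Q$ and is supported in $2Q$. In this Sobolev norm,
\[
\|\chi_Qe^{i\psi}h\|\le C_A\|h\|,\qquad\|\chi_Q\|^2\le C\rho^d,\qquad\sum_\tau\|\chi_\tau h\|^2\le C\|h\|^2 .
\]
The three claims follow by duality.
\end{proof}

\section{The row--column proof of the local theorem}

Let $Q\subset[-c,c]^d$ be a cube of side $\rho$, and let $1/\rho\le r\le\lambda\rho$. Put
\[
M=\frac{\lambda\rho}r,\qquad V=\frac{(r/\lambda)^d}M,\qquad X_M=\{|x|\le c(1+M^{-1/2})\}.
\]
The local theorem bounds the densities at all resolutions, so that we can use induction on $M$.

\begin{theorem}\label{thm:local}
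For $0<\eps<1$ there is $C_*$ such that, for all such $Q$ and $r$ and every $f$ supported in $Q$,
\begin{equation}\label{eq:local}
\int_{X_M}\Tr\mu_r[f]^s\,dx\le V\Lambda,\qquad\text{where }\ \Lambda=C_*M^\eps\rho^{d(s-1)}\|f\|_{L^q(S^q)}^q .
\end{equation}
\end{theorem}

We first treat bounded $M$. Put $F=\int|f|^2$. Plancherel's theorem gives $\mu_r[f]\le CF$. H\"ormander's $L^2$ estimate \cite{Hor}, applied for each fixed $t$, gives $\int_{X_M}\mu_r[f]\le C(r/\lambda)^dF$. Since $s-1\le1$,
\[
\int_{X_M}\Tr\mu_r[f]^s\le C\int_{X_M}\Tr\big(\mu_r[f]F^{s-1}\big)\le C(r/\lambda)^d\Tr F^s\le CMV\rho^{d(s-1)}\|f\|_q^q .
\]
Thus \eqref{eq:local} holds for $M\le M_0$ with $C_*=CM_0$.

From now on we assume that $M>M_0$ and that \eqref{eq:local} holds for all data whose parameter is at most $M/2$. The threshold $M_0$ and all constants below will be independent of $C_*$. Constants written $C$ are also independent of $K$, $L$ and $J$.

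\subsection{Planes for the wave}
Divide $Q$ into cubes $\tau$ of side $\rho/K$, and divide these into cubes $\theta$ of side $\rho/L$. We write $f_\tau,f_\theta$ for the restrictions of $f$, and $\xi_Q,\xi_\tau,\xi_\theta$ for the centers. The next proposition applies Theorem~\ref{thm:planes}, with the induction hypothesis supplying \eqref{eq:decay}.

\begin{proposition}\label{prop:wave}
For every integer $K\ge2$ there is a multiple $L\ge4$ of $K$ with the following property. If $\eta>0$ and $M_0$ is large in terms of $K,\eps,\eta$, then there are measurable matrices $0\le e^\tau(x)\le1$ on $X_{M/2}$ such that
\begin{equation}\label{eq:e}
\sum_\tau e^\tau\le CK^k,\qquad
\sum_\tau\sum_{\theta\subset\tau}\int_{X_{M/2}}\big\|(1-e^\tau)\mu_{Lr}[f_\theta](1-e^\tau)\big\|_s^s\,dx\le\eta V\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Put $r_j=L^{j+1}r$, and use the coordinates
\[
(y,u)=r_0^{-1}\big(\lambda\partial_\xi\phi(x,\xi_Q),\ \lambda\rho t\big).
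\]
Let $\cQ_J$ consist of the grid cubes of side $L^J$ in these coordinates that meet $X_{M/2}$. In the variable $x$, a cube of $\cQ_j$ has diameter $O(r_j/(\lambda\rho))=O(L^{j+1}/M)$ and volume comparable to $L^{n(j+1)}V$. If $M_0$ is large in terms of $L$ and $J$, all these cubes lie in $X_{M/L}$. For $B\in\cQ_j$ with center $x_B$, set
\[
\mu_\theta(B)=\mu_{r_j}[f_\theta](x_B).
\]

\smallskip\noindent\emph{Decay.}
For $x\in B$, let $\psi=\lambda(\phi(x_B,\cdot)-\phi(x,\cdot))$. Then $|\nabla\psi(\xi_Q)|\le Cr_j$, and the higher derivatives of $\psi$ are $O(r_j/\rho)$. Lemma~\ref{lem:N}(i) gives $\mu_\theta(B)\le C\mu_{r_j}[f_\theta](x)$. The induction hypothesis for the cube $Q$ and the resolution $r_j$ now yields
\begin{equation}\label{eq:decaywave}
\sum_{B\in\cQ_j}\Tr\mu_\theta(B)^s\le C\Lambda L^{-\eps j}.
\end{equation}

\smallskip\noindent\emph{Velocities.}
Let $z_\theta=r_0^{-1}\lambda\partial_\xi\phi(x,\xi_\theta)$. Since $|\xi_\theta-\xi_Q|\le C\rho$,
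\[
z_\theta=y+\frac{\lambda\rho}{r_0}G_\theta\Big(\frac{r_0y}\lambda,\frac{r_0u}{\lambda\rho}\Big)
\]
with $G_\theta$ bounded in $C^2$. So the second derivatives of $z_\theta$ in $(y,u)$ are $O(L/M)$.

Fix a cube of $\cQ_J$ with center $x$. At $x$, the matrix $A_\theta=\partial_yz_\theta$ and its inverse are bounded. The kernel of $dz_\theta$ there is spanned by $(\bar v_\theta,1)$, where
\[
\bar v_\theta=\rho^{-1}\partial_{x'}\partial_\xi\phi(x,\xi_Q)\big(v(x,\xi_\theta)-v(x,\xi_Q)\big).
\]
In particular $|\bar v_\theta|\le C$ and $|\bar v_\theta-\bar v_{\theta'}|\asymp|\xi_\theta-\xi_{\theta'}|/\rho$. Let $v_\theta$ be a point of $L^{-1}\Z^d$ nearest to $\bar v_\theta$. For large $M_0$, throughout this cube,
\begin{equation}\label{eq:dz}
dz_\theta=A_\theta(dy-v_\theta\,du)+O(1/L).
\end{equation}
The velocities of a narrow set are covered by $CK^k$ balls of radius $1/K$. So at most $CK^k$ of the cubes $\tau$ contain a member of a given narrow set.

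\smallskip\noindent\emph{Propagation.}
Let $B'\in\cQ_j$ have parent $B$, and let $\ell=\pi_{v_\theta}(B')$. Consider
\[
\psi(\xi)=\lambda\big(\phi(x_{B'},\xi)-\phi(x_B,\xi)\big)-r_jA_\theta\ell\cdot\xi .
\]
By \eqref{eq:dz}, $|\nabla\psi(\xi_\theta)|\le Cr_j$. The higher derivatives are $O(r_jL/\rho)$, and $L/\rho\le r_j$. Lemma~\ref{lem:N}(i) on the cube $\theta$ gives, with $g=e^{i\lambda\phi(x_B,\cdot)}f_\theta$,
\[
\mu_\theta(B')\le C\int W(z/r_j+A_\theta\ell)\,|\widehat g(z)|^2dz=:\nu(B,\ell).
\]
Only $|\ell|\le CL$ occurs, and $\sum_{|\ell|\le CL}W(z/r_j+A_\theta\ell)\le CW(z/r_{j+1})$. Hence \eqref{eq:prop} holds with $C_0$ independent of $K$, $L$ and $J$.

\smallskip\noindent\emph{Conclusion.}
Choose $L\ge L_0$. The number of possible lists $(v_\theta)_\theta$ is bounded in terms of $L$. Sort the cubes of $\cQ_J$ by their lists. Normalize by \eqref{eq:decaywave}, and apply Theorem~\ref{thm:planes} to each class with an error $\eta_1$. This fixes $J$ and then $M_0$.

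For $x\in B\in\cQ_0$, let $e^\tau(x)$ be the sum of $e_\Pi(B)$ over those $\Pi$ that contain some $\theta\subset\tau$. The first bound in \eqref{eq:e} follows from the count above. For $\theta\subset\tau$ we have $(1-e^\tau)^2\le\sum_{\Pi\not\ni\theta}e_\Pi$. Also $\mu_{Lr}[f_\theta](x)\le C\mu_\theta(B)$ by Lemma~\ref{lem:N}(i). By \eqref{eq:jensen} and \eqref{eq:planes}, the second sum in \eqref{eq:e} is at most $C_L\eta_1V\Lambda$. Take $\eta_1=\eta/C_L$.
\end{proof}

\subsection{Closing the induction}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $K_1$ be a large integer, to be fixed in Case 1.

\smallskip\noindent\emph{Case 1: $r\rho\ge K_1$.}
Here the column planes suffice. Apply Proposition~\ref{prop:wave} with $K=K_1$. At each $x$, write $f_\tau=f_\tau e^\tau+\sum_{\theta\subset\tau}f_\theta(1-e^\tau)$. Lemma~\ref{lem:N}(iii) and Cauchy--Schwarz give
\[
\mu_r[f]\le C\sum_\tau e^\tau\mu_r[f_\tau]e^\tau+2L^d\sum_\tau\sum_{\theta\subset\tau}(1-e^\tau)\mu_{Lr}[f_\theta](1-e^\tau).
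\]
For $w\ge0$, \eqref{eq:jensen} and \eqref{eq:e} give $\sum_\tau\|e^\tau we^\tau\|_m^m\le CK^k\|w\|_m^m$. By duality,
\[
\Big\|\sum_\tau e^\tau\mu_r[f_\tau]e^\tau\Big\|_s^s\le CK^{k(s-1)}\sum_\tau\|\mu_r[f_\tau]\|_s^s .
\]
Apply the induction hypothesis to each $\tau$ at resolution $r$, where the parameter is $M/K$. We obtain
\[
\int_{X_M}\Tr\mu_r[f]^s\le\big(CK^{1-(d-k)(s-1)-\eps}+C_L\eta\big)V\Lambda .
\]
The power of $K$ is at most $-\eps$, because $(d-k)(s-1)\ge1$. Choosing $K_1$ large and then $\eta$ small proves \eqref{eq:local}.

\smallskip\noindent\emph{Case 2: $r\rho<K_1$.}
We have $\mu_r[f]=\int W(z/r)|U(e^{-iz\cdot\xi}f)|^2dz$. By Minkowski's inequality, it is enough to prove for every $f$ supported in $Q$ that
\begin{equation}\label{eq:goal}
r^{ds}\int_{X_M}\|Uf\|_q^q\,dx\le c_1V\Lambda,\qquad c_1=\Big(\int W\Big)^{-s}.
\end{equation}

Take $K$ much larger than $K_1$. Let $e^\tau$ come from Proposition~\ref{prop:wave}. Apply the proposition also to the transpose of $f$, and let $\widetilde e^\tau$ be the transposes of the resulting matrices.

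For $y\in\R^d$, put $x_y=x+(Ky/(\lambda\rho),0)$. If $M_0$ is large, then
\[
\int_{X_M}\|Uf\|_q^q\le C\int_{X_{M/2}}\int_{|y|\le1}\|Uf(x_y)\|_q^q\,dy\,dx .
\]
With $e^\tau$ and $\widetilde e^\tau$ evaluated at $x$, split
\[
Uf_\tau(x_y)=\widetilde e^\tau Uf_\tau(x_y)e^\tau+\widetilde e^\tau Uf_\tau(x_y)(1-e^\tau)+(1-\widetilde e^\tau)Uf_\tau(x_y).
\]
Since $K/\rho\le Lr$, parts (i) and (ii) of Lemma~\ref{lem:N} give $|Uf_\theta(x_y)|^2\le C\rho^d\mu_{Lr}[f_\theta](x)$. The same holds for the transpose. By \eqref{eq:e}, the last two terms contribute at most $C_L\eta V\Lambda$ to the left side of \eqref{eq:goal}.

For the main term, fix $x$ and put $\psi_\tau(y)=e^{i\lambda(\phi(x_y,\xi_\tau)-\phi(x,\xi_\tau))}$. The phase of $\psi_\tau\overline{\psi_{\tau'}}$ has gradient comparable to $K|\xi_\tau-\xi_{\tau'}|/\rho$, and its higher derivatives are bounded by multiples of this quantity. Integration by parts against a bump function and Schur's test show that $(\psi_\tau)$ is a Bessel sequence on the unit ball, with bound $C$.

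Consider the map $(A_\tau)\mapsto\sum_\tau\psi_\tau\widetilde e^\tau A_\tau e^\tau$. Its norm from $\ell^2(S^2)$ to $L^2(S^2)$ is therefore at most $C$. Its norm from $\ell^\infty(S^\infty)$ to $L^\infty(S^\infty)$ is at most
\[
\Big\|\sum_\tau(\widetilde e^\tau)^2\Big\|_\infty^{1/2}\Big\|\sum_\tau(e^\tau)^2\Big\|_\infty^{1/2}\le CK^k .
\]
Interpolation gives
\begin{equation}\label{eq:twosided}
\int_{|y|\le1}\Big\|\sum_\tau\psi_\tau(y)\widetilde e^\tau A_\tau e^\tau\Big\|_q^q\,dy\le CK^{2k(s-1)}\sum_\tau\|A_\tau\|_q^q .
\end{equation}

The function $\lambda[\phi(x_y,\xi)-\phi(x,\xi)-\phi(x_y,\xi_\tau)+\phi(x,\xi_\tau)]$ has uniformly bounded derivatives in $y$ and $\zeta=K(\xi-\xi_\tau)/\rho$. Cut off its exponential smoothly, and expand it in a Fourier series in these variables. This gives
\[
Uf_\tau(x_y)=\psi_\tau(y)\sum_{l,l'\in\Z^d}c_{\tau,l,l'}(x)\,e^{il\cdot y}\,U(e^{il'\cdot\zeta}f_\tau)(x),\qquad
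|c_{\tau,l,l'}(x)|\le C(1+|l|+|l'|)^{-3d}.
\]
Apply \eqref{eq:twosided} for each $(l,l')$ and sum by the triangle inequality. The main term contributes at most
\[
Cr^{ds}K^{2k(s-1)}\sup_{l'}\sum_\tau\int_{X_{M/2}}\|U(e^{il'\cdot\zeta}f_\tau)\|_q^q\,dx .
\]

For $g$ supported in $\tau$, Lemma~\ref{lem:N}(ii) gives $|Ug|^2\le C(\rho/K)^d\mu_{K/\rho}[g]$. The parameter of $\tau$ at resolution $K/\rho$ is $r\rho M/K^2$, which lies in $[M/K^2,M/2]$. By the induction hypothesis, the last display is at most
\begin{multline*}
Cr^{ds}K^{2k(s-1)}\Big(\frac\rho K\Big)^{ds}\cdot C_*\Big(\frac K{\rho\lambda}\Big)^d\Big(\frac M{K^2}\Big)^{\eps-1}\Big(\frac\rho K\Big)^{d(s-1)}\|f\|_q^q\\
=C(r\rho)^{d(s-1)}K^{2-2(d-k)(s-1)-2\eps}\,V\Lambda\le CK_1^dK^{-2\eps}V\Lambda .
\end{multline*}
Choosing $K$ large and then $\eta$ small proves \eqref{eq:goal}. Finally, fix $M_0$ large enough for both cases, and put $C_*=CM_0$.
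\end{proof}

\section{The global estimate and the sharp range}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A finite partition of unity reduces us to an amplitude supported in $\{|x|\le c\}\times[-c,c]^d$, with the coordinates of Section~\ref{sec:dens}. Expand it in a Fourier series in $\xi$. The coefficients decay rapidly, uniformly in $x$, so it suffices to bound $U$ on $\{|x|\le c\}$.

For large $\lambda$, take $\rho=2c$ and $r=1/\rho$ in Theorem~\ref{thm:local}. Together with Lemma~\ref{lem:N}(ii), this gives
\[
\int_{|x|\le c}\|Uf\|_{q_n}^{q_n}\,dx\lesssim_\eps\lambda^{-n+\eps}\|f\|_{q_n}^{q_n}.
\]
Bounded $\lambda$ is trivial. The other exponents follow by interpolation with the bound $C\lambda^{-d/2}$ on $L^2(S^2)$ and the bound $C$ on $L^\infty(S^\infty)$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Group the $d$ prescribed signs into pairs $(\epsilon_1,\epsilon_2)$. For $t$ near $1$, let $A(t)$ and $\Gamma$ be block diagonal, with respective blocks
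\[
\begin{pmatrix}\epsilon_1t&0\\0&-\epsilon_2/t\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-\epsilon_1\epsilon_2&0\end{pmatrix}.
\]
If one sign $\epsilon$ is left over, use the blocks $\epsilon t$ and $0$. Each $2\times2$ block of $A(t)+\Gamma$ is singular, so $A(t)+\Gamma$ has rank $\varrho=\lfloor n/2\rfloor$. Put
\[
\phi(x,\xi)=x'\cdot\xi+\tfrac12\langle A(t)\xi,\xi\rangle ,
\]
and let $a=1$ near $(x',t,\xi)=(0,1,0)$. The matrix in (H2) is $A'(t)$, which has the prescribed signature.

A scalar function that focuses at $x=(0,1)$ gives the lower bound $c\lambda^{-n/q}$. It remains to prove the lower bound $c\lambda^{-d/q-\varrho(1/2-1/q)}$.

Index matrices by $\mathcal L=\lambda^{-1}\Z^d\cap B(0,c)$, with $c$ small, and let $E_{uv}$ be the matrix units. For $j\in\mathcal L-\mathcal L$, put
\[
f(\xi)=\sum_{u-v=j}e^{-i\lambda\langle\Gamma u,v\rangle}E_{uv}\qquad\text{when }|\xi-j|\le c/\lambda,
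\]
and put $f=0$ elsewhere. Each $f(\xi)$ is a partial isometry, so $\|f\|_{L^q(S^q)}\lesssim\lambda^{d/q}$. For $x$ in a fixed ball about $(0,1)$,
\[
(T_\lambda f(x))_{uv}=c_{u-v}(x)P_{uv},\qquad
P_{uv}=e^{i\lambda(\phi(x,u-v)-\langle\Gamma u,v\rangle)},\qquad\operatorname{Re}c_j(x)\gtrsim\lambda^{-d}.
\]
Thus $\|P\|_2\asymp\lambda^d$ and $|\Tr(P^*T_\lambda f(x))|\gtrsim\lambda^d$.

Up to diagonal unitaries on both sides, $P$ has the entries $e^{-i\lambda\langle(A(t)+\Gamma)u,v\rangle}=e^{-i\lambda y_u\cdot z_v}$. Here $y_u,z_v\in\R^\varrho$ satisfy $|y_u|\le1$ and $|z_v|\le C$. Let $\chi\in C_c^\infty((-\pi,\pi)^\varrho)$ equal $1$ on the unit ball, and put $w_l=(1+|l|/\lambda)^{-\varrho}$. Then
\[
e^{-i\lambda y_u\cdot z_v}=(2\pi)^{-\varrho}\sum_{l\in\Z^\varrho}\big(w_le^{il\cdot y_u}\big)\big(w_l^{-1}\widehat\chi(l+\lambda z_v)\big).
\]
This is a product of two matrices with squared Hilbert--Schmidt norms $O(\lambda^{d+\varrho})$ and $O(\lambda^d)$. Hence $\|P\|_1\lesssim\lambda^{d+\varrho/2}$, and H\"older's inequality gives $\|P\|_{q'}\lesssim\lambda^{d+\varrho(1/2-1/q)}$. By duality, $\|T_\lambda f(x)\|_q\gtrsim\lambda^{-\varrho(1/2-1/q)}$ on the ball. Dividing by the norm of $f$ completes the proof.
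\end{proof}

A scalar quadratic modulation can add only a symmetric matrix to $A(t)$. Matrix coefficients also allow the antisymmetric blocks of $\Gamma$. This is how the advantage of definite phases is lost.

\section{Applications to restriction and summability}

\subsection{Fourier extension}
\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Write $\Sigma$ locally as the graph of a function $h$ with invertible Hessian. The phase $x'\cdot\xi+th(\xi)$ satisfies (H1) and (H2). Apply Theorem~\ref{thm:main} with $\lambda=R$. Rescaling $x$ multiplies the norm by $R^{n/q}$.
\end{proof}

\subsection{Bochner--Riesz means}
\begin{proof}[Proof of Corollary~\ref{cor:BR}]
By duality we may assume $p\ge q_n$. We use the standard Carleson--Sj\"olin reduction \cite[Chapter IX]{Stein}. Apart from an integrable kernel, the operator is a sum over dyadic $\lambda$ of dilates of the operators
\[
f\mapsto\lambda^{(n-1)/2-\delta}\int e^{\pm i\lambda|x-y|}b_\lambda(x-y)f(y)\,dy .
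\]
The functions $b_\lambda$ are supported in a fixed annulus and are bounded in $C^\infty$.

Localize $f$ to unit cubes. Split $b_\lambda$ so that, after a rotation, $|x_n-y_n|\gtrsim1$ on its support. For fixed $y_n$, a translation in $x_n$ produces the phase $\pm|x-(\xi,0)|$, which satisfies (H1) and (H2). Theorem~\ref{thm:main} and Minkowski's inequality in $y_n$ bound the norm on $L^p(S^p)$ by $C\lambda^{(n-1)/2-\delta-n/p+\eps}$. For small $\eps$ these bounds are summable.

De Leeuw's restriction theorem holds for Banach-valued functions. It gives uniform complete bounds for the multipliers $(1-|j|^2/R^2)_+^\delta$ on $L^p(\mathbb T^n)$. By \cite{CXY}, the completely bounded $L^p$ multipliers of a quantum torus are those of $\mathbb T^n$, with the same norms. Convergence follows from the density of trigonometric polynomials.
\end{proof}

\section{Further directions}

\subsection{Translation-invariant phases}
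The example in Theorem~\ref{thm:sharp} has curved rays. For $n\ge3$ we have not determined whether the extension operator or the Bochner--Riesz means satisfy their sharp $S^q$-valued bounds in the full scalar range $q>2n/(n-1)$. By Theorem~\ref{thm:sharp}, any proof below $q_n$ must use more than (H1), (H2) and definiteness.

\subsection{Removal of the loss}
The pigeonholing in Theorem~\ref{thm:planes} gives very poor dependence on $\eps$. We have not removed the factor $\lambda^\eps$ for $q>q_n$, as is possible for scalar functions.

\end{document}
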